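\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\mk}{MK}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\D}{\mathcal{MK}^{\sigma}_{p,q}}
\newcommand{\PE}{\mathcal{P}^{\sigma}_{p,q}(E)}
\newcommand{\PY}{\mathcal{P}_p(Y)}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp conditions for barycenters in disintegrated optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when one absolutely continuous marginal forces uniqueness of Monge--Kantorovich barycenters, classical or disintegrated, over a complete connected Riemannian manifold. The conditions involve the three exponents of the problem and the boundary, which has to be convex. On arbitrary complete separable metric spaces we show that existence can be tested on Dirac masses, and we prove duality with attainment. This extends all three parts of a theorem of Kitagawa and Takatsu, and corrects two of them.
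\end{abstract}
\maketitle

\section{Introduction}

Let $(Y,d)$ be a complete separable metric space and $1\le p<\infty$. On the set $\PY$ of Borel probability measures with finite $p$th moment, the Monge--Kantorovich metric is $\mk_p(\mu,\nu)=\min_\gamma\|d\|_{L^p(\gamma)}$, the minimum being over couplings of $\mu$ and $\nu$. Let $K\ge2$, and let $\Lambda_K$ be the set of $\lambda\in(0,1)^K$ with $\sum_k\lambda_k=1$. Given $\lambda\in\Lambda_K$, $\kappa>0$ and $\mu_1,\dots,\mu_K\in\PY$, a \emph{barycenter} is a minimizer of
\begin{equation}\label{eq:classical}
\nu\mapsto\sum_{k=1}^K\lambda_k\mk_p(\mu_k,\nu)^\kappa\quad\text{on }\PY .
\end{equation}

We use two conditions on $Y$, for fixed $K$ and $p$.
\begin{itemize}
\item[(D)] For some $\kappa>p$, the function \eqref{eq:classical} has a minimizer for all $\lambda\in\Lambda_K$ whenever all the $\mu_k$ are Dirac masses.
\item[(B)] If $K$ closed balls $\overline B_{r_k}(x_k)$, $r_k\ge0$, have no common point, then for some $\eps>0$ neither do the balls $\overline B_{r_k+\eps}(x_k)$.
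\end{itemize}
Heine--Borel spaces, dual Banach spaces and Hadamard spaces satisfy (B). By Lemma~\ref{lem:lift} below, (B) passes from $Y$ to $\PY$.

A \emph{manifold} will mean a smooth connected Riemannian manifold of dimension $n\ge1$, possibly with boundary, that is complete for its length metric. It is then geodesic and Heine--Borel. If $n=1$, it is a circle or a (possibly unbounded) interval. Writing $\rho$ for the distance to $\partial Y$, we call the boundary \emph{convex} if $\Hess\rho\le0$ on $T\partial Y$; an empty boundary is convex. A measure is \emph{regular} if it gives no mass to $\partial Y$ or to any Lipschitz hypersurface. Absolutely continuous measures are regular.

For classical barycenters our result is the following.

\begin{theorem}\label{thm:classical}
Fix $K\ge2$ and $1\le p<\infty$.
\begin{enumerate}
\item Barycenters exist for all $\kappa>0$, all weights and all data if and only if $Y$ satisfies \textup{(D)}. Condition \textup{(B)} implies \textup{(D)}.
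\item For every complete separable $Y$,
\[
\inf_\nu\sum_k\lambda_k\mk_p(\mu_k,\nu)^p
=\sup\Big\{\sum_k\int_Y\inf_{y\in Y}\big(\lambda_kd(x,y)^p+\eta_k(y)\big)\,d\mu_k(x)\Bigm|\eta_k\in C_b(Y),\ \sum_k\eta_k\equiv0\Big\},
\]
and this value is attained by Borel functions $\eta_k$ with sum zero.
\item Let $Y$ be a manifold and $\kappa>0$. The barycenter is unique for all weights and all data with $\mu_1$ absolutely continuous if and only if $\partial Y$ is convex, $p>1$, $\kappa>1$, and, unless $K=2$ or $Y$ is an interval, $\kappa\ge p$. In that case it suffices that one $\mu_k$ be regular.
\end{enumerate}
\end{theorem}

Kitagawa and Takatsu \cite[Theorem 1.1]{KT} prove existence for Heine--Borel spaces. They also state duality for locally compact spaces, with potentials obeying a decay condition at infinity, and uniqueness for $\kappa=p>1$ on every manifold with or without boundary. These last two statements need correction. Their duality formula can fail without the Heine--Borel property (Remark~\ref{rem:dual}). Their uniqueness statement fails on every manifold whose boundary is not convex (Example~\ref{ex:disc} and Proposition~\ref{prop:nonconvex}).

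As in \cite{KT}, the classical theorem is a special case of one on fiber bundles, which we now set up.

\subsection{Notation and preliminary definitions}

Following \cite{KT0,KT}, a \emph{metric fiber bundle} with fiber $Y$ is a continuous surjection $\pi\colon E\to\Omega$ of complete separable metric spaces with the following structure. There are a countable open cover $\{U_j\}$ of $\Omega$ and homeomorphisms $U_j\times Y\to\pi^{-1}(U_j)$ that map each $\{\omega\}\times Y$ isometrically onto $E_\omega\coloneqq\pi^{-1}(\omega)$. The transition maps lie in a group of isometries of $Y$ with bounded orbits. We do not assume local compactness. Using over each $\omega$ the first available trivialization, we identify $E$ with $\Omega\times Y$ as a Borel space.

Fix a Borel probability measure $\sigma$ on $\Omega$, a point $y_0\in Y$, and $1\le q\le\infty$. A measure $\m$ on $E$ with $\pi_\sharp\m=\sigma$ disintegrates into a Borel family $(\m^\omega)$ of probability measures on $Y$. The \emph{disintegrated Monge--Kantorovich metric} is
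\[
\D(\m,\n)\coloneqq\|\mk_p(\m^\bullet,\n^\bullet)\|_{L^q(\sigma)},
\]
on the space $\PE$ of those $\m$ with $\mk_p(\m^\bullet,\delta_{y_0})\in L^q(\sigma)$. Because orbits are bounded, this is the space used in \cite{KT}. If $\sigma$ is a Dirac mass, then $q$ plays no role and \emph{we set $q=p$}. For $\m_1,\dots,\m_K\in\PE$ we minimize
\[
J(\n)\coloneqq\sum_{k=1}^K\lambda_k\D(\m_k,\n)^\kappa\quad\text{on }\PE .
\]

For the dual problem suppose $q,\kappa\ge p$. Put $r=q/p$ and $s=\kappa/p$, with H\"older conjugates $r'$ and $s'$. For $K$-tuples of functions on $\Omega$ let
\[
\|f\|=\Big(\sum_k\lambda_k\|f_k\|_{L^r(\sigma)}^s\Big)^{1/s},\qquad
\|\zeta\|_*=\Big(\sum_k\lambda_k\|\zeta_k\|_{L^{r'}(\sigma)}^{s'}\Big)^{1/s'},\qquad
\langle\zeta,f\rangle=\sum_k\lambda_k\int\zeta_kf_k\,d\sigma,
\]
where $\|\zeta\|_*=\max_k\|\zeta_k\|_{L^{r'}(\sigma)}$ if $s=1$. Given Borel functions $\zeta_k\colon\Omega\to[0,\infty)$ and $\eta_k\colon E\to\R$, define the universally measurable functions
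\[
T_k\eta_k(u)\coloneqq\inf_{v\in E_{\pi(u)}}\big(\lambda_k\zeta_k(\pi(u))\,d(u,v)^p+\eta_k(v)\big).
\]
We call $(\zeta,\eta)$ \emph{admissible} if $\|\zeta\|_*\le1$, $\sum_k\eta_k\equiv0$, and $T_k\eta_k\in L^1(\m_k)$ for all $k$. We then set $I(\zeta,\eta)\coloneqq\sum_k\int T_k\eta_k\,d\m_k$. For $\eta_k=\zeta_k\xi_k$ this is the dual functional of \cite{KT}.

\begin{theorem}\label{thm:main}
Fix $K\ge2$, $1\le p<\infty$, $1\le q\le\infty$, $\kappa>0$, a metric fiber bundle with fiber $Y$, and $\sigma$.
\begin{enumerate}
\item If $Y$ satisfies \textup{(B)}, or if $Y$ satisfies \textup{(D)} and $q<\infty$, then $J$ has a minimizer for all weights and data.
\item If $q,\kappa\ge p$, then
\[
(\inf J)^{p/\kappa}=\sup\{I(\zeta,\eta)\mid(\zeta,\eta)\text{ admissible}\}.
\]
The supremum is attained if $q<\infty$. It is unchanged if we require $\zeta_k\in C_b(\Omega)$, $\inf\zeta_k>0$ and $\eta_k\in C_b(E)$. If $\kappa=q=p$, one may fix $\zeta_k\equiv1$ throughout.
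\item If $Y$ is a manifold, the following are equivalent.
\begin{enumerate}
\item $J$ has a unique minimizer for all $\lambda\in\Lambda_K$ and all data such that $\m_1^\omega$ is absolutely continuous for $\sigma$-a.e.\ $\omega$.
\item $J$ has a unique minimizer for all $\lambda\in\Lambda_K$ and all data such that, for $\sigma$-a.e.\ $\omega$, at least one of $\m_1^\omega,\dots,\m_K^\omega$ is regular.
\item $\partial Y$ is convex, $1<p,q,\kappa<\infty$, and, unless $K=2$ or $Y$ is an interval, $\min\{q,\kappa\}\ge p$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In comparison, \cite[Theorem 1.4]{KT} assumes throughout that $E$ is locally compact and $q\ge p$. It also assumes that $Y$ is Heine--Borel for existence, and that $\kappa=p$ for duality and uniqueness.

Our results have two limitations. For $q=\infty$ we give only a sufficient condition for existence. Also, part (3) concerns uniqueness for all weights, and we do not classify each fixed $\lambda$ separately.

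\subsection{Discussion of techniques and literature}

Barycenters for $\mk_2$ on $\R^n$ were introduced by Agueh and Carlier \cite{AC}. Existence on locally compact geodesic spaces is due to Le Gouic and Loubes \cite{LL}; see \cite{HLZ,Ja} for results without local compactness. When $\kappa=p$, the passage from barycenters of points to barycenters of measures is the multi-marginal method of \cite{CE,AC}. For other exponents we work instead with the set of attainable distance vectors, together with Schmeidler's multidimensional Fatou lemma \cite{Sc}. Duality is reduced to Kellerer's theorem \cite{Kel}. The idea of applying Koml\'os' theorem to a maximizing sequence is taken from \cite{KT}.

The sufficiency in part (3) rests on strict convexity under linear interpolation. This is the argument of Kim and Pass \cite[Theorem 3.1]{KP}, also used in \cite{Ma,HLZ}, and it needs no dual maximizer. Our main contribution to part (3) is the necessity.

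Cardaliaguet and Jimenez \cite{CJ} showed that optimal maps around a convex Euclidean obstacle need not be unique. Bertrand and Ma \cite{BM} found nonunique barycenters on metric graphs. We show that one non-convex boundary direction produces enough branching to destroy uniqueness, in any dimension.

For the exponents, we show that uniqueness for all weights would yield, by Brouwer's theorem, a minimax inequality that fails for a small triple of measures. A topological obstruction of a different kind is used for Fr\'echet means in \cite{HL}. Our argument also applies to Wasserstein medians \cite{CCE}, whose uniqueness is described as largely open in \cite{XY}; see Remark~\ref{rem:median}.

\section{Disintegrated barycenters}

For $\mu=(\mu_1,\dots,\mu_K)\in\PY^K$ put
\[
a_\mu(\nu)\coloneqq\big(\mk_p(\mu_k,\nu)^p\big)_{k=1}^K,\qquad
A(\mu)\coloneqq\{a\in\R^K\mid a\ge a_\mu(\nu)\text{ for some }\nu\in\PY\},
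\]
with inequalities taken coordinatewise. We write $\overline A(\mu)$ for the closure, $A(x)$ for $A(\delta_{x_1},\dots,\delta_{x_K})$, and $A^\omega$ for $A(\m_1^\omega,\dots,\m_K^\omega)$. Three facts are used repeatedly.
\begin{itemize}
\item[(A1)] Averaging couplings shows that each coordinate of $a_\mu$ is convex in $\nu$. Hence $A(\mu)$ is convex.
\item[(A2)] Let $R(\mu)\coloneqq(2\max_{j,k}\mk_p(\mu_j,\mu_k))^p$. If a coordinate of $a_\mu(\nu)$ exceeds $R(\mu)$, then $a_\mu(\mu_1)<a_\mu(\nu)$ in every coordinate, by the triangle inequality.
\item[(A3)] Let $a$ be Borel on $\Omega$ with $a(\omega)\in\overline A{}^\omega$ a.e., and let $\eps>0$. Taking the first suitable term of a dense sequence in $\PY$ gives a Borel family with $\mk_p(\m_k^\omega,\n^\omega)\le a_k(\omega)^{1/p}+\eps$ a.e., for all $k$. If $a(\omega)\in A^\omega$ a.e., we may take $\eps=0$.
\end{itemize}
The last assertion follows from the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}: a Borel subset of a product of Polish spaces has a universally measurable selection over its projection.

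\subsection{Existence of disintegrated barycenters}

\begin{lemma}\label{lem:lift}
A point $a\in\overline A(\mu)$ belongs to $A(\mu)$ in each of the following cases:
\begin{enumerate}
\item[(i)] some coordinate of $a$ vanishes;
\item[(ii)] $Y$ satisfies \textup{(B)};
\item[(iii)] $Y$ satisfies \textup{(D)}, and $a$ minimizes $b\mapsto w\cdot b$ on $\overline A(\mu)$ for some $w\in(0,\infty)^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\nu_\ell$ with $\limsup_\ell a_\mu(\nu_\ell)\le a$. If $a_k=0$, then $\nu_\ell\to\mu_k$, so $a\ge a_\mu(\mu_k)$. This proves (i).

Next we prove (iii) for Dirac data. By (i) we may assume that all $a_k>0$. Take $\kappa$ from (D), and choose $\lambda_k$ proportional to $w_ka_k^{1-\kappa/p}$. The function $F(b)=\sum_k\lambda_kb_k^{\kappa/p}$ is strictly convex, and $\nabla F(a)$ is a positive multiple of $w$. So $a$ is the only minimizer of $F$ on $\overline A(\mu)$. The barycenter $\nu$ given by (D) therefore has $a_\mu(\nu)=a$.

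For general data, glue optimal couplings of $\mu_k$ and $\nu_\ell$ along $\nu_\ell$, obtaining a random point $(x,y)\in Y^K\times Y$. Let $\gamma_\ell$ be the law of $(x,b)$, where $b=(d(x_k,y)^p)_k$. The laws of the $x_k$ are fixed and the means of $b$ are bounded, so a subsequence converges weakly to some $\gamma$. Under $\gamma$ the law of $x_k$ is $\mu_k$, and $\int b\,d\gamma\le a$. Moreover, for every $(x,b)$ in the support of $\gamma$ and every $\eps>0$, some $y$ satisfies $d(x_k,y)\le b_k^{1/p}+\eps$ for all $k$. Hence $b\in\overline A(x)$, and in case (ii) $b\in A(x)$.

In case (iii), let $c(x)=\inf_y\sum_kw_kd(x_k,y)^p$, which is the minimum of $w\cdot b$ over $b\in\overline A(x)$. Pushing $\gamma$ forward by a Borel choice of nearly minimizing $y$ gives
\[
\int c\,d\gamma\ge\inf_{b\in A(\mu)}w\cdot b=w\cdot a\ge\int w\cdot b\,d\gamma .
\]
Thus $w\cdot b=c(x)$ holds $\gamma$-a.e., and the Dirac case gives $b\in A(x)$ a.e.

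In both cases we can measurably select $\nu_{x,b}\in\PY$ with $\int d(x_k,y)^p\,d\nu_{x,b}(y)\le b_k$ for all $k$. Then $\int\delta_{x_k}\otimes\nu_{x,b}\,d\gamma$ couples $\mu_k$ to $\nu=\int\nu_{x,b}\,d\gamma$ at cost at most $a_k$.
\end{proof}

Schmeidler's lemma \cite{Sc} states the following. If $f_\ell\colon\Omega\to[0,\infty)^K$ are integrable and $\int f_\ell\,d\sigma$ converges, there is an integrable $f$ such that $f(\omega)$ is a limit point of $(f_\ell(\omega))_\ell$ for a.e.\ $\omega$, and $\int f\,d\sigma\le\lim\int f_\ell\,d\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
Let $q=\infty$ and assume (B). Take a minimizing sequence with $\D(\m_k,\n_\ell)\to t_k$. Then $(t_k^p)_k\in\overline A{}^\omega=A^\omega$ for a.e.\ $\omega$, and (A3) gives a minimizer.

Now let $q<\infty$. On Borel functions $a$ with $a(\omega)\in\overline A{}^\omega$ a.e., consider
\[
\mathcal J(a)=\sum_k\lambda_k\Big(\int a_k^{q/p}\,d\sigma\Big)^{\kappa/q}.
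\]
By (A3), $\inf\mathcal J=\inf J$. Schmeidler's lemma, applied to $(a_k^{q/p})_k$ along a minimizing sequence, shows that $\mathcal J$ has a minimizer $a$. It remains to prove that $a(\omega)\in A^\omega$ a.e. Under (B) this is Lemma~\ref{lem:lift}\,(ii). By Lemma~\ref{lem:lift}\,(i), it also holds off the set $\Omega_0=\{\min_ka_k>0\}$.

Assume (D) and $\sigma(\Omega_0)>0$. Fix $\nu\in\PY$ and put $b_k(\omega)=\mk_p(\m_k^\omega,\nu)^p$. Let $Z\subset\Omega_0$ be a Borel set on which all $a_k$, $1/a_k$ and $b_k$ are bounded. By (A1), $a+t\mathbf 1_Z(b-a)$ is a competitor for $0\le t\le1$. Differentiating at $t=0$ gives
\[
\int_Zw\cdot(b-a)\,d\sigma\ge0,\qquad
w_k(\omega)\coloneqq\lambda_k\Big(\int a_k^{q/p}\,d\sigma\Big)^{\kappa/q-1}a_k(\omega)^{q/p-1}>0 .
\]
Vary $Z$, and let $\nu$ run through a dense sequence. We find that for a.e.\ $\omega\in\Omega_0$, the point $a(\omega)$ minimizes $b\mapsto w(\omega)\cdot b$ on $\overline A{}^\omega$. Now apply Lemma~\ref{lem:lift}\,(iii).
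\end{proof}

\subsection{Duality for disintegrated barycenters}

We use three classical results.
\begin{itemize}
\item Kellerer's duality \cite{Kel}: for probability measures $\m_k$ on a Polish space and a lower semicontinuous cost $c$ with values in $[0,\infty]$, the minimum of $\int c\,d\gamma$ over couplings equals the supremum of $\sum_k\int\psi_k\,d\m_k$ over bounded Borel $\psi_k$ with $\sum_k\psi_k(u_k)\le c(u_1,\dots,u_K)$.
\item Koml\'os' theorem \cite{Ko}: a bounded sequence in $L^1$ has a subsequence all of whose further subsequences converge a.e.\ in the Ces\`aro sense to one integrable function.
\item Hahn's insertion theorem: on a metric space, if $f\le g$ with $f$ upper and $g$ lower semicontinuous, some continuous function lies between them.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
Put $V=(\inf J)^{p/\kappa}$. For admissible $(\zeta,\eta)$ and points $u_1,\dots,u_K,v\in E_\omega$,
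\[
\sum_kT_k\eta_k(u_k)\le\sum_k\lambda_k\zeta_k(\omega)d(u_k,v)^p .
\]
Integrate against glued optimal couplings of $\m_k^\omega$ and $\n^\omega$, then against $\sigma$. H\"older's inequality gives $I(\zeta,\eta)\le J(\n)^{p/\kappa}$, so $I\le V$.

\emph{Step 1: the weights $\zeta$.} For $w\in[0,\infty)^K$ let
\[
g(\omega,w)=\inf_{a\in A^\omega}\sum_k\lambda_kw_ka_k,\qquad\Psi(\zeta)=\int g(\omega,\zeta(\omega))\,d\sigma .
\]
By (A2), $g(\omega,\cdot)$ is Lipschitz with constant $R(\m_1^\omega,\dots,\m_K^\omega)$, and this function of $\omega$ lies in $L^r(\sigma)$. Let $\mathcal A_r$ be the convex set of $f\in L^r(\sigma)^K$ with $f(\omega)\in\overline A{}^\omega$ a.e. By (A2) and selection from a dense sequence,
\[
V=\inf_{f\in\mathcal A_r}\|f\|,\qquad\Psi(\zeta)=\inf_{f\in\mathcal A_r}\langle\zeta,f\rangle\quad(\zeta\ge0,\ \|\zeta\|_*<\infty).
\]
If $r<\infty$, separate $\mathcal A_r$ from the open ball of radius $V$. This gives $\zeta$ with $\|\zeta\|_*=1$ and $\langle\zeta,\cdot\rangle\ge V$ on $\mathcal A_r$. Since $\mathcal A_r$ is stable under adding nonnegative functions, $\zeta\ge0$. Thus $\Psi(\zeta)\ge V$. If $V=0$ or $r=s=1$, take $\zeta\equiv1$.

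If $r=\infty$, let $V_j\le V$ be the value obtained on replacing $r$ by an integer $j\ge2$. Almost minimizers $f^j\in\mathcal A_j$ have a subsequence converging weakly in $L^2$. The limit $f$ lies in the closed convex set $\mathcal A_2$. Lower semicontinuity of each $L^j$ norm gives $\|f\|\le\lim_jV_j$, so $V_j\to V$. The weights found for exponent $j$ satisfy the constraint for $r'=1$. Hence, in all cases, $\Psi(\zeta)$ can be made at least $V-\eps$ for any $\eps>0$.

Fix such a $\zeta$. Choose bounded continuous $\zeta^\ell$ with positive infima and $\|\zeta^\ell\|_*\le1$, such that $\zeta^\ell\to\zeta$ a.e.\ and
\begin{equation}\label{eq:approx}
\int|\zeta^\ell-\zeta|\,F\,d\sigma\to0\quad\text{for all }F\in L^r(\sigma).
\end{equation}
This is possible by density if $r'<\infty$, and by bounded convergence if $r'=\infty$. Then $g(\cdot,\zeta^\ell)\to g(\cdot,\zeta)$ in $L^1(\sigma)$.

\emph{Step 2: continuous potentials.} Define $c_\ell$ on $E^K$ by
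\[
c_\ell(u)=\inf_{v\in E_\omega}\sum_k\lambda_k\zeta_k^\ell(\omega)d(u_k,v)^p
\]
if all $u_k$ lie in one fiber $E_\omega$, and by $c_\ell=\infty$ otherwise. The set where $c_\ell$ is finite is closed, and local trivializations show that $c_\ell$ is continuous on it. A coupling of finite cost disintegrates into couplings of the $\m_k^\omega$. Choosing nearly minimizing points $v$ shows that its cost is at least $\Psi(\zeta^\ell)$. So Kellerer's theorem provides bounded Borel functions $\psi_k^\ell$ with
\begin{equation}\label{eq:psi}
\sum_k\psi_k^\ell(u_k)\le c_\ell(u),\qquad\sum_k\int\psi_k^\ell\,d\m_k\ge\Psi(\zeta^\ell)-\frac1\ell .
\end{equation}

Fix $\ell$, and let $M$ bound all $|\psi_k^\ell|$. By Lusin's theorem there are compact sets $C_k\subset E$, with $\m_k(E\setminus C_k)$ as small as we wish, on which $\psi_k^\ell$ is continuous. Set
\[
\eta_k^0(v)=\max\Big\{-KM,\ \sup_{u\in C_k\cap E_{\pi(v)}}\big(\psi_k^\ell(u)-\lambda_k\zeta_k^\ell(\pi(u))d(u,v)^p\big)\Big\}.
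\]
This function is upper semicontinuous by compactness, and it is at most $M$. We have $\sum_k\eta_k^0\le0$: either one term equals $-KM$, or \eqref{eq:psi} applies. For $k=1,\dots,K-1$ in turn, insert a continuous $\eta_k$ with
\[
\eta_k^0\le\eta_k\le-\sum_{j<k}\eta_j-\sum_{j>k}\eta_j^0,
\]
and put $\eta_K=-\sum_{k<K}\eta_k\ge\eta_K^0$. The $\eta_k$ are bounded below and have sum zero, so they are bounded. With the weights $\zeta^\ell$, we have $T_k\eta_k\ge\psi_k^\ell$ on $C_k$ and $T_k\eta_k\ge-KM$ everywhere. Hence we can arrange $I(\zeta^\ell,\eta)\ge\Psi(\zeta^\ell)-2/\ell$. This proves the duality formula with continuous test functions.

\emph{Step 3: attainment.} Let $q<\infty$ and $\Psi(\zeta)\ge V$. Adding to the $\psi_k^\ell$ bounded functions of $\omega$ with sum zero, we may assume that $m_\ell(\omega)\coloneqq\int\psi_k^\ell\,d\m_k^\omega$ does not depend on $k$. By \eqref{eq:psi}, $Km_\ell\le g(\cdot,\zeta^\ell)$, and the integrals of the two sides differ by at most $1/\ell$. So $Km_\ell\to g(\cdot,\zeta)$ in $L^1(\sigma)$.

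Bound $c_\ell$ using the point $v=(\omega,y_0)$, and integrate \eqref{eq:psi} in the variables $u_j$, $j\ne k$. This gives
\[
\psi_k^\ell(\omega,x)\le\lambda_k\zeta_k^\ell(\omega)d(x,y_0)^p+\sum_{j\ne k}\lambda_j\zeta_j^\ell(\omega)\mk_p(\m_j^\omega,\delta_{y_0})^p-(K-1)m_\ell(\omega).
\]
The right side converges in $L^1(\m_k)$ by \eqref{eq:approx}. Therefore $(\psi_k^\ell)_\ell$ is bounded in $L^1(\m_k)$. By Koml\'os' theorem, the Ces\`aro means of a subsequence converge a.e.\ to functions $\psi_k\in L^1(\m_k)$. Fatou's lemma and the last bound give $\sum_k\int\psi_k\,d\m_k\ge\Psi(\zeta)$. For $u_k$ in suitable sets of full $\m_k$-measure, all lying in the fiber $E_\omega$ of a point $v$, we get in the limit
\[
\sum_k\psi_k(u_k)\le\sum_k\lambda_k\zeta_k(\omega)d(u_k,v)^p .
\]

By Lusin's theorem we may take these sets to be countable unions $C_k$ of compact sets on each of which $\psi_k$ and $\zeta_k\circ\pi$ are continuous. Then
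\[
\eta_k(v)\coloneqq\sup_{u\in C_k\cap E_{\pi(v)}}\big(\psi_k(u)-\lambda_k\zeta_k(\pi(u))d(u,v)^p\big)
\]
is a countable supremum of upper semicontinuous functions, hence Borel. Over the Borel set $\bigcap_k\pi(C_k)$, which has full measure, the $\eta_k$ are finite and their sum is at most zero. Redefine them as $0$ elsewhere, and increase $\eta_K$ to make the sum vanish. Then $T_k\eta_k\ge\psi_k$ a.e.

The functions $\eta_k(\cdot,y_0)$ have sum zero, and each is bounded below by the $\sigma$-integrable function $\int(\psi_k-\lambda_k\zeta_kd(\cdot,y_0)^p)\,d\m_k^\bullet$. So they are integrable. Since $T_k\eta_k(\omega,x)\le\lambda_k\zeta_k(\omega)d(x,y_0)^p+\eta_k(\omega,y_0)$, the pair $(\zeta,\eta)$ is admissible, and $I(\zeta,\eta)\ge V$.
\end{proof}

\begin{remark}\label{rem:dual}
The restriction $q<\infty$ is needed for attainment. Take $Y=\R$, $\sigma$ Lebesgue measure on $[0,1]$, $\m_1^\omega=\delta_{-\omega}$, $\m_2^\omega=\delta_\omega$, equal weights and $q=\infty$. Then $\inf J=1$, while comparison with $\n^\omega=\delta_0$ gives $I\le\frac12\int(\zeta_1+\zeta_2)\omega^p\,d\omega<1$.

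In \cite[Theorem 1.1\,(2)]{KT} the potentials must satisfy $\eta_k/(1+d(y_0,\cdot)^p)\in C_0(Y)$. This class can be too small. Let $Y$ consist of two copies of $\mathbb N$, with distance $1$ between distinct points of one copy and distance $3$ between the copies. This space is complete and locally compact. Take $K=2$, equal weights, and $\mu_k$ a Dirac mass in the $k$th copy. The primal value is $3^p/2$. If $\eta_k\in C_0(Y)$, then each of the two dual terms is at most $1/2$.

If $Y$ is Heine--Borel and $E$ is locally compact, their class does suffice. Indeed, in Step 2 we may multiply all $\eta_k$ by one compactly supported cutoff that equals $1$ within a large fiberwise distance of $\bigcup_kC_k$.
\end{remark}

\subsection{Uniqueness of disintegrated barycenters}

For $0<t<1$, a \emph{$t$-intermediate point} of a pair at distance $L$ is a point at distances $tL$ and $(1-t)L$ from its two members. If $Y$ is geodesic, so is $\PY$, and by (A3) intermediate points exist in $\PE$. For $K=2$ and $\kappa>1$, the triangle inequality then shows that the minimizers of $J$ are exactly the $t$-intermediate points, where $t$ minimizes $\lambda_1t^\kappa+\lambda_2(1-t)^\kappa$.

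We begin with the obstructions to uniqueness.

\begin{example}\label{ex:disc}
Let $Y=\{z\in\mathbb C\mid|z|\ge1\}$ with its length metric. Let $\mu_1$ be the law of $x=e^{-ia}(1-ib)$, with $(a,b)$ uniform in $(0,\frac14)^2$; it is absolutely continuous. Let $\mu_2=\frac12(\delta_{e^i}+\delta_{1+i})$.

The shortest path from $x$ to either atom follows a tangent segment of length $b$, then an arc of length $a$ ending at $1$. From there it continues for length $1$ along the circle or along the tangent line. Both distances equal $1+a+b$, so every coupling is optimal. The midpoint of each path lies at distance $(1-a-b)/2$ beyond the point $1$.

We may send $\{b<\frac18\}$ to $e^i$ and the rest to $1+i$, or do the opposite. The two resulting midpoint measures have different restrictions to the circle. Both minimize \eqref{eq:classical} with equal weights, for all $p\ge1$ and $\kappa>1$.
\end{example}

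This contradicts \cite[Theorem 1.1\,(3)]{KT}. The proof there recovers the endpoint of a shortest path from its initial velocity, which is impossible once paths branch. The next proposition reproduces the example near any non-convex boundary point.

\begin{proposition}\label{prop:nonconvex}
Let $Y$ be a manifold whose boundary is not convex, and let $0<t<1$. There are $\mu_1,\mu_2\in\PY$, with $\mu_1$ absolutely continuous, that have two different $t$-intermediate points.
\end{proposition}

\begin{proof}
Choose $\xi_0\in\partial Y$ and a unit vector $e\in T_{\xi_0}\partial Y$ with $\Hess\rho(e,e)>0$. Extend the metric smoothly across the boundary near $\xi_0$, and use Fermi coordinates $(\operatorname{pr},\rho)$, in which $Y=\{\rho\ge0\}$. Near $\xi_0$ in $\partial Y$, let $\phi$ be the intrinsic signed distance to a hypersurface $S\ni\xi_0$ of $\partial Y$, chosen so that $\nabla\phi(\xi_0)=e$. If $n=2$, then $S=\{\xi_0\}$. Let $\Phi_s$ be the gradient flow of $\phi$ on $\partial Y$. Let $c_\xi(s)=\exp_\xi(s\nabla\phi(\xi))$ be the tangent geodesic of the extended metric.

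\emph{Two distance-like functions.} We have $\rho(c_\xi(s))=s^2h(\xi,s)$, with $h$ smooth and positive near $(\xi_0,0)$. The map
\[
(\xi,s)\mapsto\big(\operatorname{pr}c_\xi(s),\,s\sqrt{h(\xi,s)}\big)
\]
has invertible differential at $(\xi_0,0)$. Consequently $(\xi,s)\mapsto c_\xi(s)$ maps each of the half-neighborhoods $\{s\ge0\}$ and $\{s\le0\}$ of $(\xi_0,0)$ homeomorphically onto a neighborhood of $\xi_0$ in $Y$. It is a diffeomorphism where $s\ne0$. Define
\[
u_\pm(c_\xi(s))=\phi(\xi)+s\qquad(\pm s\ge0).
\]
The product $\langle\partial_sc,\partial_\xi c\rangle$ is constant in $s$, and equals $\partial_\xi\phi$ at $s=0$. Hence $\nabla u_\pm=\dot c_\xi(s)$ in the interior. The $u_\pm$ are continuous, and paths can be pushed slightly into the interior. So both functions are $1$-Lipschitz for $d$ near $\xi_0$. They agree with $\phi$ on $\partial Y$.

Fix $L>0$ so small that all points and shortest paths below stay in this neighborhood. Put $\delta=tL/2$ and $z=\Phi_{-\delta}\xi_0$. For $\xi\in S$ define two branches $y_1(\xi,s)=\Phi_s\xi$ and $y_2(\xi,s)=c_\xi(s)$. On both, $u_+=s$ for $s\ge0$.

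\emph{Claim.} If $x$ is close to $z$ and $y$ is close to $\bar y=y_i(\xi_0,L)$, where $i\in\{1,2\}$, then every shortest path from $x$ to $y$ meets $\partial Y$.

Otherwise, a limit of shortest paths in the interior gives a unit speed geodesic $\gamma$ of the extended metric that lies in $Y$ and is a shortest path from $z$ to $\bar y$. The path along $\Phi$ to $\xi_0$ and then along $y_i$ shows that
\[
d(z,\bar y)=\delta+L=u_+(\bar y)-u_+(z).
\]
So $u_+$ increases at unit rate along $\gamma$. If $\gamma$ lies in $\partial Y$, then $\dot\gamma(0)=\nabla\phi(z)$, so $\gamma=c_z$. If $\gamma$ has an interior point, its velocity there is $\nabla u_+$, so $\gamma$ is a translate in time of some $c_\xi$. Since $c_\xi$ meets $\partial Y$ only at $s=0$, again $\gamma=c_z$. Thus $\bar y=c_z(\delta+L)$. But $\bar y$ equals $c_{\Phi_L\xi_0}(0)$ or $c_{\xi_0}(L)$, contradicting injectivity. The claim follows.

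For such $x$ and $y$, split a shortest path at a boundary point, where $u_+=u_-$. This yields
\begin{equation}\label{eq:calib}
d(x,y)\ge u_+(y)-u_-(x).
\end{equation}

\emph{The measures.} Let $\eps>0$ be small. Take independent uniform random variables $\xi\in S\cap B_\eps(\xi_0)$, $a\in(\delta,\delta+\eps)$ and $b\in(0,2\eps)$. Let $\mu_1$ be the law of $x=c_{\Phi_{-a}\xi}(-b)$. It is absolutely continuous because $(\xi,a,b)\mapsto x$ is a diffeomorphism onto an open set. Put $i=1$ if $b<\eps$, and $i=2$ otherwise. The points $y_i(\xi,L)$ and $y_{3-i}(\xi,L)$ have the same law, which we call $\mu_2$.

By \eqref{eq:calib}, $d(x,y)\ge L+a+b$ for every $y$ in the support of $\mu_2$. Equality holds for $y=y_1(\xi,L)$ and for $y=y_2(\xi,L)$: follow $c_{\Phi_{-a}\xi}$ to the boundary, then $\Phi$ to $\xi$, then the branch. Hence both couplings are optimal. The point at fraction $t$ of such a path lies on the branch, at parameter $\ell=tL-(1-t)(a+b)>0$. So the laws of $y_i(\xi,\ell)$ and $y_{3-i}(\xi,\ell)$ are $t$-intermediate points. The integrals of $\phi\mathbf 1_{\partial Y}$ against them are $\mathbb E[\ell\mathbf 1_{\{b<\eps\}}]$ and $\mathbb E[\ell\mathbf 1_{\{b\ge\eps\}}]$, which differ.
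\end{proof}

The obstruction to small exponents comes from the following triples.

\begin{lemma}\label{lem:triple}
Let $Y$ be a manifold other than an interval, and let $0<\theta<p$. There are constants $0<b<B$ with the following property. For arbitrarily small $\eps>0$ there are absolutely continuous $\mu_1,\mu_2,\mu_3$, at mutual distances at most $2\eps$, and $\nu_1,\nu_2,\nu_3\in\PY$, such that
\begin{align}
\max_k\mk_p(\mu_k,\nu)^\theta&\ge B\eps^\theta\quad\text{for all }\nu\in\PY,\label{eq:lower}\\
\frac13\sum_{j=1}^3\mk_p(\mu_k,\nu_j)^\theta&\le b\eps^\theta\quad\text{for }k=1,2,3.\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
If $n\ge2$, take unit vectors $v_1,v_2,v_3\in\R^n$ with sum zero, and let $F_k=\{\pm v_k\}$. If $Y$ is a circle, let $F_k=k+3\mathbb Z\subset\R$. Put $f_k=\operatorname{dist}(\cdot,F_k)$ and
\[
m_\tau=\min_y\Big(\frac13\sum_kf_k(y)^\tau\Big)^{1/\tau}.
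\]
On $F_1$ the values of the $f_k$ are $0,1,1$, so $m_p<1$. On the line the $f_k$ are never all equal. In $\R^n$ they are equal only where the three numbers $|y\cdot v_k|$ agree. These numbers must then vanish, so $f_k\ge1$ there. Thus the $f_k$ are not all equal at a point attaining $m_p$, and the strict power mean inequality gives $m_\theta<m_p$. Choose $m_\theta^\theta<b<B<m_p^\theta$.

Let $y_1$ attain $m_\theta$. Let $y_2,y_3$ be its successive images under the rotation by $2\pi/3$, or the translation by $1$, that permutes the $F_k$ cyclically. Then $\frac13\sum_jf_k(y_j)^\theta=m_\theta^\theta$ for each $k$.

Fix an interior point $o$ and put $\iota(y)=\exp_o(\eps y)$. On a circle, choose $\eps$ so that the length is an integer multiple of $3\eps$. To define $\mu_k$, take the uniform measure on $\iota(F_k)$ and spread each atom over a ball of radius $\eps^2$. Let $\nu_j$ be uniform on $\iota(\{\pm y_j\})$, or on $\iota(y_j+3\mathbb Z)$. As $\eps\to0$ we have $\mk_p(\mu_j,\mu_k)\le\eps(1+o(1))$ and $\mk_p(\mu_k,\nu_j)\le\eps(f_k(y_j)+o(1))$, which gives \eqref{eq:upper}.

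Uniformly in $y\in Y$,
\[
\frac13\sum_k\operatorname{dist}(y,\operatorname{spt}\mu_k)^p\ge\eps^p(m_p^p-o(1)).
\]
On the circle this follows from periodicity. For $n\ge2$, it holds in $B_{3\eps}(o)$ because normal coordinates are almost isometric. It holds outside this ball because each distance is at least $\eps$ there. Integration against $\nu$ gives \eqref{eq:lower}.
\end{proof}

We turn to the positive results. Call $\mu\in\PY$ a \emph{Monge measure} if every $p$-optimal coupling of $\mu$ with an element of $\PY$ is concentrated on a graph. Without boundary, the next lemma is classical in substance \cite{GM,FF}. The first part of its proof is a form of Bishop's theorem on convex hypersurfaces \cite{Bi}.

\begin{lemma}\label{lem:monge}
If $p>1$ and $Y$ is a manifold with convex boundary, every regular $\mu\in\PY$ is a Monge measure.
\end{lemma}

\begin{proof}
We first show that a unit speed shortest path $\gamma$ from an interior point can meet $\partial Y$ only at its end. Let $s_0$ be the first time of contact, and put $f=\rho\circ\gamma$. On $\partial Y$ we have $\Hess\rho\le0$ in all directions, because $\Hess\rho(\nabla\rho,\cdot)=0$. So $f''\le Cf$ just before $s_0$. If $f'(s_0)=0$, Gronwall's inequality makes $f$ vanish before $s_0$, which is impossible. Hence the incoming velocity $v$ points strictly outward.

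Suppose $\gamma$ continues. Use half-space coordinates centered at $\gamma(s_0)$ in which the metric at the origin is Euclidean. Then
\[
\gamma(s_0-\eps)=-\eps v+o(\eps),\qquad|\gamma(s_0+\eps)|=\eps+o(\eps),\qquad|\gamma(s_0+\eps)-\gamma(s_0-\eps)|=2\eps+o(\eps).
\]
These force $\gamma(s_0+\eps)=\eps v+o(\eps)$, a point outside $Y$. This is a contradiction.

For interior $x$ and any $y$, choose a shortest path with initial unit velocity $v$, and form the covector $P(x,y)=p\,d(x,y)^{p-1}\langle v,\cdot\rangle$, with $P(x,x)=0$. By the above, $x$ and $P(x,y)$ determine $y$. Let $U$ be a coordinate ball compactly contained in the interior. Uniformly for $x,x'\in U$ and $d(x,y)\le N$,
\begin{equation}\label{eq:super}
d(x',y)^p\le d(x,y)^p-P(x,y)\cdot(x'-x)+o(|x'-x|).
\end{equation}
To see this, fix a small $r_0>0$, and let $z$ be the point of the path at distance $\min\{r_0,d(x,y)\}$ from $x$. The left side is at most $(d(x',z)+d(z,y))^p$, with equality at $x'=x$. These functions of $x'$ have equicontinuous differentials near $x$, since $d^p$ is $C^1$ near the diagonal and $d$ is smooth at distance $r_0$ from it.

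Let $\Gamma$ be the support of an optimal coupling. It is $d^p$-cyclically monotone \cite[Theorem 5.10]{Vi}. For rational covectors $\alpha\ne\beta$ and $N\in\mathbb N$, let $Z$ be the set of $x\in U$ for which there are $(x,y),(x,y')\in\Gamma$, with $y,y'\in B_N(x)$, such that
\[
|P(x,y)-\alpha|<\tfrac18|\alpha-\beta|,\qquad|P(x,y')-\beta|<\tfrac18|\alpha-\beta|.
\]
Countably many such sets cover all interior points with more than one partner in $\Gamma$. For $x_1,x_2\in Z$, monotonicity for $(x_1,y_1)$ and $(x_2,y_2')$, together with \eqref{eq:super}, gives
\[
\big(P(x_1,y_1)-P(x_2,y_2')\big)\cdot(x_1-x_2)\ge-o(|x_1-x_2|).
\]
The same holds with the indices exchanged. Hence $|(\alpha-\beta)\cdot(x_1-x_2)|\le\frac12|\alpha-\beta|\,|x_1-x_2|$ for nearby $x_1,x_2\in Z$. So $Z$ lies locally in a Lipschitz hypersurface, and it is $\mu$-null.
\end{proof}

\begin{proposition}\label{prop:unique}
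Let $Y$ be complete and separable, $p\le q<\infty$, and $\kappa\ge p$. If for a.e.\ $\omega$ some $\m_k^\omega$ is a Monge measure, then $J$ has at most one minimizer.
\end{proposition}

\begin{proof}
Let $\n_0,\n_1$ be minimizers and let $\n$ be their average. Let $f^0,f^1,f$ be the corresponding tuples $(\mk_p(\m_k^\bullet,\cdot)^p)_k$. By (A1), $f\le\frac12(f^0+f^1)$. Since $r<\infty$, the norm $\|\cdot\|=J^{p/\kappa}$ is strictly increasing on nonnegative tuples. So minimality forces equality a.e.

For a.e.\ $\omega$, therefore, the average of optimal couplings from $\m_k^\omega$ to $\n_0^\omega$ and to $\n_1^\omega$ is itself optimal. If $\m_k^\omega$ is a Monge measure, both couplings lie on one graph. They have the same first marginal, so they coincide.
\end{proof}

By \cite{CM}, this proposition also applies with $p=2$ to absolutely continuous measures on essentially non-branching spaces with the measure contraction property.

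\begin{proof}[Proof of Theorem~\ref{thm:main}\,(3)]
Minimizers exist by part (1), and (b) clearly implies (a).

\emph{(c) implies (b).} If $\min\{q,\kappa\}\ge p$, use Lemma~\ref{lem:monge} and Proposition~\ref{prop:unique}.

If $K=2$, a minimizer $\n$ is a $t$-intermediate point, with $t$ determined by $\lambda$ and $\kappa$. The equality case of Minkowski's inequality in $L^q(\sigma)$ shows that $\n^\omega$ is a $t$-intermediate point of $(\m_1^\omega,\m_2^\omega)$ for a.e.\ $\omega$. It therefore minimizes \eqref{eq:classical} with exponent $p$ and weights proportional to $(t^{1-p},(1-t)^{1-p})$. That minimizer is unique by the previous case.

If $Y$ is an interval, quantile functions identify $\PE$ isometrically with a convex subset of the strictly convex space $L^q(\sigma;L^p(0,1))$. On this set $J$ is strictly convex.

\emph{(a) implies (c).} By repeating a marginal and splitting its weight, we see that (a) also holds for every smaller $K\ge2$. Fix absolutely continuous measures $\alpha,\beta$ supported in two balls of equal radius whose centers are at least ten radii apart. Let $L=\mk_p(\alpha,\beta)$, and let $(\alpha_t)_{t\in[0,1]}$ be a displacement interpolation from $\alpha$ to $\beta$.

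\emph{Step 1: two marginals.} Take equal weights. If $\kappa\le1$, both $\m_1$ and $\m_2$ minimize $J$. So $\kappa>1$, and midpoints are unique whenever $\m_1$ is fiberwise absolutely continuous. For data independent of $\omega$, each midpoint in $\PY$ gives a midpoint in $\PE$. By Proposition~\ref{prop:nonconvex}, $\partial Y$ is convex. Also $p>1$, since for $p=1$ both $\alpha_{1/2}$ and $\frac12(\alpha+\beta)$ are midpoints of $(\alpha,\beta)$, and their supports are disjoint.

Suppose $\sigma$ is not a Dirac mass, and choose $Z$ with $0<\sigma(Z)<1$. If $q=1$, every family $\alpha_{t(\omega)}$ with $\int t\,d\sigma=\frac12$ is a midpoint of the constant data $(\alpha,\beta)$. If $q=\infty$, take data $(\alpha,\beta)$ over $Z$ and $(\alpha,\alpha)$ elsewhere. Then $\alpha_{1/2}$ over $Z$ and $\alpha_t$ elsewhere is a midpoint for every $t\le\frac12$. Hence $1<q<\infty$.

\emph{Step 2: reduction to two fibers.} From now on $K=3$ and $Y$ is not an interval. If $\sigma$ is not a Dirac mass, choose disjoint Borel sets $Z,Z'$ of positive measures $s,s'$, each of which is a single point or contains no atom. Take absolutely continuous data equal to $(\mu_k)$ over $Z$, to $(\mu_k')$ over $Z'$, and to $(\alpha,\alpha,\alpha)$ elsewhere.

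The unique minimizer equals $\alpha$ off $Z\cup Z'$. It is invariant under measure preserving automorphisms of $Z$ and of $Z'$. A nonatomic standard probability space has an ergodic automorphism, so the minimizer is a.e.\ constant on each set. It follows that
\begin{equation}\label{eq:two}
(\nu,\nu')\mapsto\sum_k\lambda_k\big(s\mk_p(\mu_k,\nu)^q+s'\mk_p(\mu_k',\nu')^q\big)^{\kappa/q}
\end{equation}
has a unique minimizer for every $\lambda\in\Lambda_3$. Taking the $\mu_k'$ all equal, we obtain uniqueness for \eqref{eq:classical} with absolutely continuous data. If $\sigma$ is a Dirac mass, this last statement is immediate from (a).

The distances from the minimizer to the data depend continuously on $\lambda$. Indeed, their $p$th powers form the unique minimum point on $A(\mu)\times A(\mu')$ of a function that is strictly increasing and jointly continuous with $\lambda$. This set is closed by Lemma~\ref{lem:lift}, and the minimum points are bounded by (A2). The same reasoning applies to \eqref{eq:classical}.

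\emph{Step 3: the fixed point.} Suppose $\min\{q,\kappa\}<p$. Put $\theta=\kappa$ if $\kappa<p$, and $\theta=q$ otherwise. Take $b$, $B$ and the measures $\mu_k,\nu_j$ from Lemma~\ref{lem:triple}. Fix $0<\delta<\frac13$ with $(1-2\delta)B>b+\delta$, and let $\Delta=\{w\in\Lambda_3\mid\min_kw_k\ge\delta\}$. We claim that for small $\eps$ there are measures $\nu^w$, $w\in\Delta$, such that
\begin{equation}\label{eq:claim}
z(w)\coloneqq\big(\eps^{-\theta}\mk_p(\mu_k,\nu^w)^\theta\big)_k\ \text{ is continuous in }w,\qquad w\cdot z(w)\le b+\delta .
\end{equation}
Granting this, let $\Pi$ be the nearest point projection onto $\Delta$. By Brouwer's theorem, $w\mapsto\Pi(w+z(w))$ has a fixed point $w$. At that point, by \eqref{eq:lower},
\[
w\cdot z(w)=\max_{w'\in\Delta}w'\cdot z(w)\ge(1-2\delta)\max_kz_k(w)\ge(1-2\delta)B .
\]
This contradicts \eqref{eq:claim}.

If $\theta=\kappa$, let $\nu^w$ minimize \eqref{eq:classical} with weights $w$. Compare it with each $\nu_j$ and average over $j$. Then \eqref{eq:upper} gives $w\cdot z(w)\le b$.

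It remains to treat $1<q<p\le\kappa$, in which case $\sigma$ is not a Dirac mass. Take $(\mu_k')=(\alpha,\alpha,\beta)$. For $w\in\Delta$, define $\tau=\tau(w)\in(0,L)$ and $\lambda(w)\in\Lambda_3$ by
\[
(w_1+w_2)\tau^{q-1}=w_3(L-\tau)^{q-1},\qquad T=(\tau,\tau,L-\tau),\qquad\lambda_k(w)\propto w_kT_k^{q-\kappa}.
\]
Both depend continuously on $w$. Moreover, $\tau$ is the unique minimizer on $[0,L]$ of $t\mapsto(\lambda_1+\lambda_2)t^\kappa+\lambda_3(L-t)^\kappa$.

Let $(\nu^w,\nu')$ minimize \eqref{eq:two} with weights $\lambda(w)$. By (A2), $z(w)$ is bounded uniformly in $w$ and $\eps$. The distances from $\nu'$ to the $\mu_k'$ have the form $(t,t,L-t)$, since otherwise some point of the geodesic from $\alpha$ to $\beta$ would do better. The contribution of the first fiber tends to zero with $\eps$. By compactness of $\Delta$, therefore, $t\to\tau(w)$ uniformly in $w$.

Keep $\nu'$ fixed, and regard \eqref{eq:two} as a function of $z=(\eps^{-q}\mk_p(\mu_k,\nu)^q)_k$. Since $\lambda_kT_k^{\kappa-q}\propto w_k$, a first order expansion shows that it equals
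\[
\text{const}+c(w)\,\eps^q\big(w\cdot z+o(1)\big),\qquad\min_\Delta c>0,
\]
uniformly for $w\in\Delta$ and bounded $z$. Comparing $\nu^w$ with the $\nu_j$ and using \eqref{eq:upper} gives $w\cdot z(w)\le b+o(1)$. This proves \eqref{eq:claim}, and with it the theorem.
\end{proof}

\begin{remark}\label{rem:median}
The case $\theta=\kappa$ of Step 3 does not use $\kappa>1$. Take $Y=\R^2$, $p=2$ and $\kappa=1$. The three absolutely continuous measures of Lemma~\ref{lem:triple} are then equidistant, so they do not lie on a common geodesic. Nevertheless, for suitable weights their Wasserstein median is not unique.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Apply Theorem~\ref{thm:main} with $\Omega$ a point and $q=p$, and with $\kappa=p$ and $\zeta_k\equiv1$ for part (2). Condition (D) is necessary in part (1) because it is a special case of the conclusion. For the same reason, (B) implies (D).
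\end{proof}

\end{document}
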